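\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\set}[2]{\{\, {#1}\mid {#2} \,\}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\dual}{^{\vee}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mbar}{\overline{m}}

\begin{document}

\title[Rootless unimodular lattices with long shadow]
{The ranks of rootless unimodular lattices with long shadow}
\author{Claude}
\date{Autonomous unpublished manuscript}

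\begin{abstract}
We determine all $n$ for which there exists a positive-definite unimodular lattice
of rank $n$ and minimum $3$ whose shortest characteristic vectors have norm $n-16$.
The ranks $38, \dots, 43$ were left open by Nebe--Venkov and Harada.
We construct such lattices in ranks $38$, $39$ and $40$
by gluing orthogonal complements in the shorter Leech lattice,
and we prove that none exist in ranks $41$, $42$ and $43$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Characteristic vectors measure how far a unimodular lattice is from the standard lattice $\Z^n$.
Let $L$ be a positive-definite integral unimodular lattice of rank $n>0$.
The \emph{norm} of a vector $x$ is $\ip{x,x}$.
A vector $c\in L$ is \emph{characteristic} if
$\ip{c,x}\equiv\ip{x,x}\bmod 2$ holds for all $x\in L$,
and the \emph{shadow} of $L$ is the set of halves of the characteristic vectors.
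We denote by $\sigma(L)$ the least norm of a characteristic vector.
It is congruent to $n$ modulo $8$.
Elkies~\cite{Elkies1, Elkies2} proved that $\sigma(L)\le n$,
with equality only for $\Z^n$,
and listed the lattices with $\sigma(L)=n-8$.
Exactly one lattice in his list is \emph{rootless},
that is, has no vectors of norm $1$ or $2$.
This is the \emph{shorter Leech lattice} $O_{23}$,
which has rank $23$ and satisfies $\sigma(O_{23})=15$.
\par
The next value $\sigma(L)=n-16$ was studied by Gaulter~\cite{Gaulter1, Gaulter2}
and, for rootless lattices, by Nebe and Venkov~\cite{NV}.
A rootless unimodular lattice with $\sigma(L)=n-16$ has minimum $3$.
In the terminology of Gaborit~\cite{Gaborit},
these lattices are the \emph{$s$-extremal} lattices of minimum $3$.
Nebe and Venkov proved that their rank is at most $46$,
that $O_{23}\oplus O_{23}$ is the only one of rank $46$,
and that the ranks $44$ and $45$ do not occur.
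Examples were known up to rank $35$,
and Harada~\cite{Harada} later constructed examples of ranks $36$ and $37$.
The existence problem remained open for $38\le n\le 43$.
\par
We settle these six cases.
Three of them are impossible.
\begin{theorem}\label{thm:none}
Suppose that $41\le n\le 45$.
Then there exists no rootless unimodular lattice $L$ of rank $n$ with $\sigma(L)=n-16$.
\end{theorem}
The new cases are $n=41, 42, 43$, but our proof treats the five ranks together.
The other three open ranks do occur.
\begin{theorem}\label{thm:exist}
For $n=38$, $39$ and $40$,
there exists a rootless unimodular lattice $\Gamma_n$ of rank $n$ with $\sigma(\Gamma_n)=n-16$.
\end{theorem}
Rootless unimodular lattices exist only for $n\ge 23$ with $n\ne 25$,
and $O_{23}$ is the only one of rank $23$ (see~\cite{CS1998, CSBook}).
For the examples with $24\le n\le 37$ and $n\ne 25$, see~\cite{NV} and~\cite{Harada}.
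Combining these results with the two theorems, we obtain the complete answer.
\begin{corollary}\label{cor:ranks}
A rootless unimodular lattice $L$ of rank $n$ with $\sigma(L)=n-16$ exists if and only if
\[
n=24, \qquad 26\le n\le 40, \qquad \textrm{or}\qquad n=46.
\]
The largest rank of an indecomposable lattice with these properties is $40$.
\end{corollary}
The last assertion holds because every orthogonal summand of a rootless unimodular lattice
has rank at least $23$.
\begin{table}
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{crrrrll}
n&\texttt{m3}&\texttt{m4}&\texttt{mean}&\texttt{bound}&\texttt{lattice}&\texttt{ref}\\
\hline
38&1520&35340&7.35&17.33&\Gamma_{38}&\textrm{Theorem~\ref{thm:exist}}\\
39&1976&35646&12.14&19.11&\Gamma_{39}&\textrm{Theorem~\ref{thm:exist}}\\
40&2560&39600&18.04&21.33&\Gamma_{40}&\textrm{Theorem~\ref{thm:exist}}\\
41&3280&47970&24&24&\textrm{none}&\textrm{Theorem~\ref{thm:none}}\\
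42&4144&61572&29.28&27.11&\textrm{none}&\textrm{Theorem~\ref{thm:none}}\\
43&5160&81270&33.71&30.67&\textrm{none}&\textrm{Theorem~\ref{thm:none}}\\
44&6336&107976&37.50&34.67&\textrm{none}&\textrm{\cite{NV}}\\
45&7680&142650&40.86&39.11&\textrm{none}&\textrm{\cite{NV}}\\
46&9200&186300&44&44&O_{23}\oplus O_{23}&\textrm{\cite{NV}}
\end{array}
\]
\caption{Ranks from $38$ to $46$}\label{table:ranks}
\end{table}
\par
\medskip
{\bf Explanation of Table~\ref{table:ranks}.}
Suppose that $L$ is a rootless unimodular lattice of rank $n$ with $\sigma(L)=n-16$.
The columns \texttt{m3} and \texttt{m4} give the numbers of vectors of norm $3$ and $4$ in $L$.
For a vector $v\in L$ of norm $4$,
let $m(v)$ be the number of vectors $x\in L$ of norm $3$ with $\ip{x,v}=2$.
The column \texttt{mean} gives the average of $m(v)$, which depends only on $n$.
The column \texttt{bound} gives an upper bound for this average,
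which is proved in Section~\ref{subsec:proofnone}.
Non-integral entries are rounded.
For $42\le n\le 45$, the bound is violated.
For $n=41$, it is attained,
and we show that equality would produce a linear subspace of dimension $39/2$.
\par
\medskip
The function $m(v)$ and the design property in Proposition~\ref{prop:design}
come from~\cite{NV}.
Our bound is obtained from the positivity of a cubic moment
of the set of neighbors of a minimal vector.
This set is a derived code in the sense of Delsarte, Goethals and Seidel~\cite{DGS},
and positivity in degree $3$ on a derived code was used
by Glazyrin and Yu~\cite{GY} to bound equiangular lines.
\par
The lattice $\Gamma_{40}$ is constructed as follows.
The body-centered cubic lattice $K$ of minimum $3$ embeds primitively into $O_{23}$,
with orthogonal complement $M$ of rank $20$.
It also embeds primitively into $\Z^6$, with orthogonal complement isomorphic to $K$.
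These two copies of $K$ in $\Z^6$ are the lattices of cuts and of flows~\cite{BHN}
of the complete graph on four vertices.
We transport the glue of $K\oplus K\subset\Z^6$ to $M\oplus M$.
The shadow of the resulting lattice is controlled by a covering property of the unit cube,
which is a special case of a result of Greene~\cite{Greene} on cut and flow lattices.
The lattices $\Gamma_{39}$ and $\Gamma_{38}$ are derived from $\Gamma_{40}$
by the same operation.
The proofs of the two theorems require no machine computation.
\par
\medskip
{\bf Notation.}
All lattices are positive-definite, and they are integral unless they are dual lattices.
We write $x^2$ for $\ip{x,x}$,
and $V_j(L)$, or simply $V_j$, for the set of vectors of norm $j$ in $L$.
The dual lattice of $L$ is $L\dual$, and $A(L):=L\dual/L$ is the discriminant group.
We say that a unimodular lattice $L$ of rank $n$ is \emph{admissible}
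if $L$ is rootless and $\sigma(L)\ge n-16$.
Note that $O_{23}$ is admissible.
We put
\[
f:=n^2-69n+1208, \qquad g:=n^3-94n^2+2783n-24425.
\]
We have $f\ge 18$ for every integer $n$.

\section{Proof of Theorems~\ref{thm:none}~and~\ref{thm:exist}}\label{sec:proof}
\subsection{Theta series}\label{subsec:theta}
Let $\tau$ be a point of the upper half-plane. We put $q:=e^{\pi i\tau}$ and
\begin{gather*}
\theta_3:=\sum_{j\in\Z}q^{j^2},\qquad \theta_2:=\sum_{j\in\Z}q^{(j+1/2)^2},\\
t:=q\prod_{j\ge 1}(1+q^{2j-1})^{-24}=q-24q^2+300q^3-2624q^4+\cdots.
\end{gather*}
For a unimodular lattice $L$ of rank $n$,
the quotient of $\theta_L:=\sum_{x\in L}q^{x^2}$ by $\theta_3^n$
is a polynomial in $t$ of degree exactly $(n-\sigma(L))/8$ (see~\cite{CS1998, Elkies2}).
\par
Suppose that $L$ is admissible.
Then this polynomial has degree at most $2$,
and it is determined by $\theta_L=1+O(q^3)$.
We obtain
\begin{equation}\label{eq:theta}
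\theta_L=\theta_3^n\,\bigl(1-2n\,t+2n(n-23)\,t^2\bigr).
\end{equation}
In particular, we have $\sigma(L)=n-16$ unless $n=23$.
The coefficients of $q^3$ and $q^4$ in~\eqref{eq:theta} are
\begin{equation}\label{eq:shells}
|V_3|=\frac{4}{3}\,nf, \qquad |V_4|=2ng.
\end{equation}
We also need the fact that $V_3$ is a spherical $2$-design.
We include a proof for completeness.
\begin{proposition}[Nebe--Venkov~\cite{NV}]\label{prop:design}
Let $L$ be admissible. Then, for all $u\in L\otimes\R$, we have
\begin{equation}\label{eq:design}
\sum_{z\in V_3}\ip{z,u}\,z=4f\,u.
\end{equation}
\end{proposition}
\begin{proof}
Let $P$ be a harmonic quadratic form on $L\otimes\R$, and $S$ the shadow of $L$.
The function $\phi:=\theta_3^{-n}\sum_{x\in L}P(x)q^{x^2}$
is holomorphic on the upper half-plane and has period $2$.
By the Poisson summation formula, we have
\[
\phi(-1/\tau)=\tau^2\phi(\tau),\qquad
\phi(1-1/\tau)=\tau^2\,\theta_2^{-n}\sum_{s\in S}P(s)q^{s^2}.
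\]
Hence $\phi\,d\tau$ is a meromorphic differential on the modular curve of the group
generated by $\tau\mapsto\tau+2$ and $\tau\mapsto-1/\tau$,
and it is holomorphic outside the cusps.
This curve has genus $0$ and two cusps $\infty$ and $1$, of widths $2$ and $1$.
Since $\phi=O(q^3)$, the differential has order at least $2$ at $\infty$.
Since $s^2\ge (n-16)/4$ for $s\in S$,
we have $\tau^{-2}\phi(1-1/\tau)=O(q^{-4})$.
As $q^2$ is a local parameter here, the order at the cusp $1$ is at least $-3$.
The divisor of a non-zero differential has degree $-2$, and therefore $\phi=0$.
Thus $\sum_{z\in V_3}P(z)=0$ for all $P$,
which means that the left-hand side of~\eqref{eq:design} is a scalar operator in $u$.
Its trace is $3|V_3|=4nf$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:none}}\label{subsec:proofnone}
Let $L$ be an admissible lattice of arbitrary rank $n$.
If $x,z\in V_3$ and $z\ne\pm x$, then $(x\pm z)^2\ge 3$, and hence
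\begin{equation}\label{eq:products}
\ip{x,z}\in\{0,1,-1\}.
\end{equation}
For $x\in V_3$ and $v\in V_4$, we put
\[
Y(x):=\set{z\in V_3}{\ip{x,z}=1},\qquad
m(v):=|\set{z\in V_3}{\ip{z,v}=2}|.
\]
With $u=x$, the equality~\eqref{eq:design} reads $6x+2\sum_{z\in Y(x)}z=4fx$.
Therefore
\begin{equation}\label{eq:Y}
\sum_{z\in Y(x)}z=(2f-3)\,x,\qquad |Y(x)|=6f-9.
\end{equation}
The mapping $(x,y)\mapsto(x,x-y)$ is a bijection
from the set of pairs with $x\in V_3$ and $y\in Y(x)$
to the set of pairs $(x,v)\in V_3\times V_4$ with $\ip{x,v}=2$.
Hence, for any function $\psi$ on $V_4$, we have
\begin{equation}\label{eq:count}
\sum_{x\in V_3}\;\sum_{y\in Y(x)}\psi(x-y)=\sum_{v\in V_4}m(v)\,\psi(v).
\end{equation}
Taking $\psi=1$, we see that $V_4$ is non-empty, and that the average of $m(v)$ is
\begin{equation}\label{eq:mean}
\mbar=\frac{|V_3|\,(6f-9)}{|V_4|}=\frac{2f(2f-3)}{g}>0.
\end{equation}
\par
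We fix $x\in V_3$, and denote by $\bar z:=z-x/3$
the orthogonal projection of $z\in Y(x)$ to $x^{\perp}$.
Then we have $\ip{\bar y,\bar z}=\ip{y,z}-1/3$ for $y,z\in Y(x)$.
We fix $y\in Y(x)$, put $m:=m(x-y)$, and calculate the power sums
\[
p_j:=\sum_{z\in Y(x)}\ip{y,z}^j.
\]
By~\eqref{eq:products}, a vector $z\in V_3$ satisfies $\ip{z,x-y}=2$
if and only if $z=x$, or $z=-y$, or $z\in Y(x)$ and $\ip{y,z}=-1$.
Hence, as $z$ runs through $Y(x)$,
the product $\ip{y,z}$ takes the value $3$ once, the value $-1$ exactly $m-2$ times,
and otherwise the value $0$ or $1$.
From~\eqref{eq:Y}, we obtain $p_0=6f-9$, $p_1=2f-3$, and
\[
p_2=p_1+6+2(m-2)=2f-1+2m,\qquad p_3=p_1+24=2f+21.
\]
It follows that
\begin{align}
\sum_{z\in Y(x)}\ip{\bar y,\bar z}^2&=p_2-\frac{2p_1}{3}+\frac{p_0}{9}=\frac{4f}{3}+2m,
\label{eq:second}\\
\sum_{z\in Y(x)}\ip{\bar y,\bar z}^3&=p_3-p_2+\frac{p_1}{3}-\frac{p_0}{27}=2(\mu-m),
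\label{eq:third}
\end{align}
where $\mu:=(2f+96)/9$.
The numbers $\mbar$ and $\mu$ are the entries \texttt{mean} and \texttt{bound}
of Table~\ref{table:ranks}.
\par
We equip $(L\otimes\R)^{\otimes 3}$ with its natural Euclidean structure, and put
\[
T_x:=\sum_{z\in Y(x)}\bar z\otimes\bar z\otimes\bar z.
\]
\begin{proposition}\label{prop:identity}
For an admissible lattice of rank $n$, we have
\[
\frac12\sum_{x\in V_3}\|T_x\|^2+\sum_{v\in V_4}(m(v)-\mbar)^2=\frac{4}{9}\,n\,\mbar\,D(n),
\]
where $D(n):=(n-23)(n-41)(n-46)(n^2-71n+1312)$.
\end{proposition}
\begin{proof}
We have $\|T_x\|^2=\sum_{y,z\in Y(x)}\ip{\bar y,\bar z}^3$.
By~\eqref{eq:third} and~\eqref{eq:count},
the first term on the left-hand side is equal to $\sum_{v\in V_4} m(v)(\mu-m(v))$.
The second term is equal to $\sum_{v\in V_4} m(v)^2-|V_4|\,\mbar^2$.
By~\eqref{eq:shells} and~\eqref{eq:mean}, their sum is
\[
|V_4|\,\mbar\,(\mu-\mbar)=\frac49\,n\,\mbar\,\bigl((f+48)\,g-9f(2f-3)\bigr).
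\]
The last factor and $D(n)$ both expand to
\[
n^5-181n^4+13009n^3-463675n^2+8179582n-56911936. \qedhere
\]
\end{proof}
\begin{corollary}\label{cor:equality}
If $n\in\{23,41,46\}$, then $T_x=0$ for all $x\in V_3$,
and $m(v)=\mu$ for all $v\in V_4$.
\end{corollary}
\begin{proof}
Since $D(n)=0$, we have $T_x=0$, $m(v)=\mbar$, and $\mbar=\mu$.
\end{proof}
The factor $n^2-71n+1312$ has negative discriminant, and hence is positive.
For $42\le n\le 45$, we have $D(n)<0$, which contradicts Proposition~\ref{prop:identity}.
\par
It remains to exclude $n=41$.
In this case, we have $f=60$, $|Y(x)|=351$, and $m(v)=\mu=24$ for all $v\in V_4$.
We fix $x\in V_3$, and consider the symmetric operator
\[
Q\colon L\otimes\R\to L\otimes\R,\qquad Q(u):=\sum_{z\in Y(x)}\ip{\bar z,u}\,\bar z.
\]
We show that $\bar y$ is an eigenvector of $Q$ for every $y\in Y(x)$.
Let $u$ be a vector orthogonal to $x$ and $y$, and put
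\[
\alpha:=\frac12\sum_{z\in V_3}\ip{x,z}^2\ip{y,z}\ip{u,z},\qquad
\beta:=\frac12\sum_{z\in V_3}\ip{x,z}\ip{y,z}^2\ip{u,z}.
\]
The summands are invariant under $z\mapsto -z$, and vanish unless $\pm z\in Y(x)$. Hence
\[
\alpha=\sum_{z\in Y(x)}\ip{y,z}\ip{u,z},\qquad
\beta=\sum_{z\in Y(x)}\ip{y,z}^2\ip{u,z}.
\]
We have $\sum_{z\in Y(x)}\ip{u,z}=0$ by~\eqref{eq:Y}.
Since $T_x=0$, we obtain
\[
0=\ip{T_x,\;\bar y\otimes\bar y\otimes u}
=\sum_{z\in Y(x)}\Bigl(\ip{y,z}-\frac13\Bigr)^2\ip{u,z}=\beta-\frac23\,\alpha.
\]
Interchanging $x$ and $y$ interchanges $\alpha$ and $\beta$.
Therefore $T_y=0$ gives $\alpha=2\beta/3$, and we conclude that $\alpha=\beta=0$.
Consequently
\[
\ip{Q(\bar y),u}=\sum_{z\in Y(x)}\Bigl(\ip{y,z}-\frac13\Bigr)\ip{u,z}=\alpha=0.
\]
Thus $Q(\bar y)$ lies in the plane spanned by $x$ and $y$.
Being orthogonal to $x$, it is a multiple of $\bar y$.
By~\eqref{eq:second}, we have $\ip{Q(\bar y),\bar y}=80+48=128$.
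Since $\bar y^2=8/3$, it follows that $Q(\bar y)=48\,\bar y$.
\par
Let $W$ be the linear span of the vectors $\bar y$, where $y$ runs through $Y(x)$.
Then $Q$ is multiplication by $48$ on $W$, and is zero on $W^{\perp}$.
Calculating the trace of $Q$, we obtain
\[
48\,\dim W=\sum_{z\in Y(x)}\bar z^2=351\cdot\frac83=936,
\]
that is, $\dim W=39/2$.
This contradiction completes the proof of Theorem~\ref{thm:none}.
\qed
\begin{remark}
For $n=23$ and $n=46$, we have $f=150$ and $\mu=44$.
The same calculation gives $108\,\dim W=2376$, that is, $\dim W=22$.
This is the dimension of the orthogonal complement of $x$ in its copy of $O_{23}$.
\end{remark}

\subsection{Transport of glue}\label{subsec:glue}
We recall the basic fact about gluing
(see~\cite{Nikulin} and Chapter 4 of~\cite{CSBook}).
\begin{proposition}\label{prop:graph}
Let $F$ be a primitive sublattice of a unimodular lattice $L$,
and $N$ the orthogonal complement of $F$ in $L$.
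Then the subgroup $L/(F\oplus N)$ of $A(F)\oplus A(N)$
is the graph of an isomorphism from $A(F)$ to $A(N)$.
\qed
\end{proposition}
Let $F$ be a sublattice of finite index in $\Z^r$,
and suppose that $F$ is also embedded primitively into a unimodular lattice $L$ of rank $n$,
with orthogonal complement $N$.
We write a vector of $L\otimes\Q$ as $(a,y)$,
where $a\in F\otimes\Q=\Q^r$ and $y\in N\otimes\Q$.
\begin{definition}
We put
\[
L[F]:=\set{y\in N\otimes\Q}{(a,y)\in L\;\textrm{ for some }\;a\in\Z^r}.
\]
We say that $F\subset\Z^r$ has the \emph{covering property} if $\Z^r=F+\{0,1\}^r$.
\end{definition}
For example, $2\Z^r\subset\Z^r$ has the covering property.
When $F=2\Z\subset\Z$, the lattice $\Z\oplus L[F]$ is a $2$-neighbor of $L$
in the sense of Kneser~\cite{Kneser}.
\begin{proposition}\label{prop:transport}
The lattice $L[F]$ is unimodular of rank $n-r$.
If $F\subset\Z^r$ has the covering property, then $\sigma(L[F])\ge\sigma(L)-r$.
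\end{proposition}
\begin{proof}
Since $L$ and $\Z^r$ are integral, so is $L[F]$.
The group $L[F]/N$ is the image of $\Z^r/F$ by the isomorphism in Proposition~\ref{prop:graph}.
Hence we have
\[
[L[F]:N]^2=[\Z^r:F]^2=|A(F)|=|A(N)|,
\]
and $L[F]$ is unimodular.
\par
Let $c'$ be a characteristic vector of $L[F]$, and put $w:=(1,\dots,1)\in\Z^r$.
Then $(w,c')$ is a characteristic vector of the unimodular lattice
$L':=\Z^r\oplus L[F]$ in $L\otimes\Q$.
Let $c$ be a characteristic vector of $L$.
The vector $c-(w,c')$ has even product with every vector of $L\cap L'$.
Therefore its half belongs to
\[
(L\cap L')\dual=L+L'=L+(\Z^r\oplus 0),
\]
where the second equality follows from the definition of $L[F]$.
Hence there exists $b\in\Z^r$ such that $(w-2b,c')\in c+2L$.
By the covering property, we can subtract a vector of $F\subset L$ from $b$
and assume that $b\in\{0,1\}^r$.
Then $(w-2b,c')$ is a characteristic vector of $L$ of norm $r+\ip{c',c'}$.
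\end{proof}

\subsection{Tetrahedra}\label{subsec:tetra}
A \emph{tetrahedron} is a set of four vectors of norm $3$
whose pairwise products are all equal to $-1$.
The vectors
\[
(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1)
\]
form a tetrahedron.
They generate the lattice $K$ of all vectors in $\Z^3$
whose three coordinates have the same parity,
and every tetrahedron generates a copy of $K$.
The minimum of $K$ is $3$, and we have $|A(K)|=16$.
The following vectors belong to $K\dual$:
\begin{enumerate}[\rm (a)]
\item the vector $0$,
\item the standard basis vectors $\eps_1,\eps_2,\eps_3$, whose classes in $A(K)$ have order $2$,
\item the $12$ vectors obtained from $(\pm\frac12,\pm\frac12,0)$ by permuting the coordinates,
whose classes in $A(K)$ have order $4$.
\end{enumerate}
The difference of any two of them has norm less than $3$.
Hence they form a complete set of representatives of $A(K)$.
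In particular, if a copy of $K$ in a lattice $L$ is not primitive,
then $L\cap(K\otimes\Q)$ contains a vector of norm $1$.
\begin{proposition}\label{prop:Z6}
There exists an embedding $K\oplus K\subset\Z^6$ with the covering property
such that the $16$ classes of $\Z^6/(K\oplus K)$ are represented by
$(0,0)$, by $(\eps_j,\eps_j)$ for $j=1,2,3$,
and by $12$ vectors $(a_1,a_2)$ with $a_1^2=a_2^2=1/2$.
\end{proposition}
\begin{proof}
Let $e_{ij}$ for $1\le i<j\le 4$ be the standard basis of $\Z^6$, and put $e_{ji}:=-e_{ij}$.
The four vectors $c_i:=\sum_{j\ne i}e_{ij}$ form a tetrahedron, and so do
\[
e_{12}+e_{23}+e_{31},\quad e_{21}+e_{14}+e_{42},\quad
e_{13}+e_{34}+e_{41},\quad e_{32}+e_{24}+e_{43}.
\]
These two tetrahedra are orthogonal,
and generate a sublattice $F\cong K\oplus K$ of index $16$.
No vector $e_{ij}$ is orthogonal to either tetrahedron,
and hence both copies of $K$ are primitive.
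By Proposition~\ref{prop:graph}, the group $\Z^6/F$ is the graph of an automorphism of $A(K)$.
After permuting the coordinates of the second copy of $K$,
we can assume that this automorphism fixes each of the three classes of order $2$.
This gives the stated representatives.
\par
The covering property is a special case of~\cite{Greene}. We verify it directly.
It is enough to find $16$ vectors of $\{\pm1/2\}^6$ that are distinct modulo $F$.
A vector $s\in\{\pm1/2\}^6$ is the half-sum of the $e_{ij}$
over the arrows $i\to j$ of a tournament on $\{1,2,3,4\}$,
and $\ip{s,c_i}+3/2$ is the number of arrows leaving $i$.
For $a\in F$, the four integers $\ip{a,c_i}$ are congruent to each other modulo $4$.
Hence $s\bmod F$ determines the class of the sequence of out-degrees
in the quotient of $(\Z/4\Z)^4$ by the constant sequences.
All permutations of
\[
(2,2,1,1),\qquad(2,2,2,0),\qquad(3,2,1,0)
\]
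occur as sequences of out-degrees,
and they give $6+4+6=16$ distinct classes in this quotient.
\end{proof}
Next we embed $K$ into $O_{23}$.
By Corollary~\ref{cor:equality}, we have $m(v)=44$ for all $v\in V_4(O_{23})$.
We choose such a vector $v$, and vectors $x,x'\in V_3(O_{23})$ with
$\ip{x,v}=\ip{x',v}=2$ and $x'\notin\{x,\,v-x\}$.
By~\eqref{eq:products}, we have $\ip{x',x}=\ip{x',v-x}=1$.
Then
\[
x,\qquad v-x,\qquad -x',\qquad x'-v
\]
form a tetrahedron.
The resulting embedding $K\subset O_{23}$ is primitive, because $O_{23}$ is rootless.
Let $M$ be its orthogonal complement, which has rank $20$.
We write a vector of $O_{23}$ as $(a,y)$ with $a\in K\dual$ and $y\in M\dual$, and put
\[
R_j:=\set{z\in M\dual}{z^2=2,\;\;(\eps_j,z)\in O_{23}}\qquad(j=1,2,3).
\]
Since $2\eps_j\in K$, we have $R_j=-R_j$.
\begin{proposition}\label{prop:frames}
Each $R_j$ consists of $20$ mutually orthogonal pairs $\pm z$.
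If $z\in R_j$ and $z'\in R_k$ with $j\ne k$, then $\ip{z,z'}\in\{0,1,-1\}$.
For fixed $z$ and $k$, this product is non-zero for exactly four pairs $\pm z'$.
\end{proposition}
\begin{proof}
We can assume that $j=1$.
Since $2\eps_1$ has norm $4$,
exactly $44$ vectors $x\in V_3(O_{23})$ have a $K$-component of the form $(1,\xi,\eta)$.
Four of them are the vectors $(1,\pm1,\pm1)$ of $K$.
For each of the other $40$, the condition~\eqref{eq:products} gives
$1\pm\xi\pm\eta\le 1$ for all choices of signs, and hence $\xi=\eta=0$.
Therefore $|R_1|=40$.
\par
The product of any two vectors of $R_1\cup R_2\cup R_3$ is an integer.
If $z,z'\in R_1$ and $z'\ne\pm z$, then $z\pm z'$ are non-zero vectors of $M$.
Hence $4\pm2\ip{z,z'}\ge3$, and $\ip{z,z'}=0$.
If $z\in R_1$ and $z'\in R_k$ with $k\ne 1$, then $z'\ne\pm z$,
because $O_{23}$ does not contain the vectors $\eps_1\pm\eps_k$ of norm $2$.
Hence $|\ip{z,z'}|\le 1$.
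Finally, since $R_k$ spans $M\otimes\R$,
the sum of $\ip{z,z'}^2/2$ over the $20$ pairs $\pm z'$ is equal to $z^2=2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}\label{subsec:proofexist}
By~\eqref{eq:theta}, it is enough to construct admissible lattices of ranks $40$, $39$ and $38$.
\par
We embed $K\oplus K$ into $\Z^6$ by Proposition~\ref{prop:Z6},
and primitively into $O_{23}\oplus O_{23}$ by two copies of $K\subset O_{23}$.
We put
\[
\Gamma_{40}:=(O_{23}\oplus O_{23})[K\oplus K]\;\subset\; M\dual\oplus M\dual.
\]
By Proposition~\ref{prop:transport}, this lattice is unimodular of rank $40$,
and $\sigma(\Gamma_{40})\ge 30-6=24$.
\par
Let $y=(y_1,y_2)$ be a vector of $\Gamma_{40}$.
Then $(a_1,y_1)$ and $(a_2,y_2)$ belong to $O_{23}$
for one of the $16$ representatives $(a_1,a_2)$ in Proposition~\ref{prop:Z6}.
If $a_1=a_2=0$, then $y_1,y_2\in M$, and each $y_i$ is zero or has norm at least $3$.
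If $a_1=a_2=\eps_j$, then both $y_i$ have norm at least $2$.
In the remaining cases, both $y_i$ have norm at least $5/2$.
Therefore $\Gamma_{40}$ is rootless, and hence is admissible.
We have also proved the following:
\begin{enumerate}[\rm (i)]
\item a vector of norm $3$ in $\Gamma_{40}$ lies in $M\oplus 0$ or $0\oplus M$, and
\item a vector of norm $4$ in $\Gamma_{40}$ lies in $M\oplus 0$, in $0\oplus M$,
or in $R_j\times R_j$ for some $j$.
\end{enumerate}
\par
By Proposition~\ref{prop:frames},
we can choose $z_1\in R_1$ and $z_2\in R_2$ with $\ip{z_1,z_2}=0$.
Then
\[
v_1:=(z_1,z_1),\qquad v_2:=(z_2,z_2)
\]
are orthogonal vectors of norm $4$ in $\Gamma_{40}$.
For $r=1,2$, let $F_r$ be the sublattice generated by $v_1,\dots,v_r$,
which we identify with $2\Z^r\subset\Z^r$.
Every vector of $F_r\otimes\Q$ is congruent modulo $F_r$ to a vector of norm at most $r\le 2$,
and hence $F_r$ is primitive in $\Gamma_{40}$.
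We put
\[
\Gamma_{40-r}:=\Gamma_{40}[F_r].
\]
By Proposition~\ref{prop:transport}, this lattice is unimodular of rank $40-r$,
and $\sigma(\Gamma_{40-r})\ge 24-r$.
It remains to show that it is rootless.
\par
A non-zero vector of $\Gamma_{40-r}$ is the orthogonal projection
of a non-zero vector $y\in\Gamma_{40}$ such that $\ip{y,v_j}$ is even for all $j\le r$.
Adding a vector of $F_r$, we can assume that each of these products is $0$ or $2$.
If exactly $\ell$ of them are equal to $2$, then the projection has norm $y^2-\ell$.
Hence Theorem~\ref{thm:exist} is reduced to the following:
\begin{proposition}\label{prop:noroots}
\begin{enumerate}[\rm (1)]
\item No vector $y\in V_3(\Gamma_{40})$ satisfies $\ip{y,v_1}=2$ or $\ip{y,v_2}=2$.
\item No vector $y\in V_4(\Gamma_{40})$ satisfies $\ip{y,v_1}=\ip{y,v_2}=2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Suppose that $\ip{y,v_j}=2$.
By (i), there exists $x\in V_3(M)$ with $\ip{x,z_j}=2$.
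Then $(\eps_j,z_j-x)$ is a vector of norm $2$ in $O_{23}$, which is impossible.
\par
(2) Suppose that $\ip{y,v_1}=\ip{y,v_2}=2$. We go through the cases in (ii).
If $y$ lies in $M\oplus 0$ or $0\oplus M$,
then there exists $x\in V_4(M)$ with $\ip{x,z_1}=\ip{x,z_2}=2$.
The vector $z_1+z_2-x$ has norm $0$,
and hence $(\eps_1+\eps_2,\,z_1+z_2-x)$ is a vector of norm $2$ in $O_{23}$,
which is impossible.
\par
Therefore $y=(y_1,y_2)$ with $y_1,y_2\in R_j$, and we have
\[
\ip{y_1,z_1}+\ip{y_2,z_1}=2,\qquad\ip{y_1,z_2}+\ip{y_2,z_2}=2.
\]
We apply Proposition~\ref{prop:frames}.
If $j=1$, the first equality shows that one of the $y_i$, say $y_1$, is equal to $z_1$.
The second equality then gives $\ip{y_2,z_2}=2$, whereas $|\ip{y_2,z_2}|\le1$.
The case $j=2$ is excluded in the same way.
If $j=3$, then all four products are equal to $1$,
so that $y_1-z_1-z_2$ has norm $2$.
This vector belongs to $M$, because $\eps_3-\eps_1-\eps_2\in K$.
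Again we obtain a vector of norm $2$ in $O_{23}$.
\end{proof}
Thus $\Gamma_{39}$ and $\Gamma_{38}$ are admissible, and Theorem~\ref{thm:exist} is proved.
\qed
\begin{example}
We count the minimal vectors of $\Gamma_{39}$ from its construction.
They correspond to the vectors $y\in V_3(\Gamma_{40})$ with $\ip{y,v_1}=0$
and the vectors $y\in V_4(\Gamma_{40})$ with $\ip{y,v_1}=2$.
By Propositions~\ref{prop:design} and~\ref{prop:noroots},
there are $2560-768=1792$ vectors of the first kind.
The vectors of the second kind are
$(z_1+z,0)$, $(0,z_1+z)$, $(z_1,z)$ and $(z,z_1)$
for the $38$ vectors $z\in R_1$ orthogonal to $z_1$,
together with $16$ vectors in each of $R_2\times R_2$ and $R_3\times R_3$.
The total is $1792+152+32=1976$, in agreement with~\eqref{eq:shells}.
\end{example}

\end{document}
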